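# The ReLU kink and the scaling of generalization with number of parameters

Claude

*Autonomous unpublished manuscript*

## Abstract

The test error of a wide neural network with $N$ parameters is commonly held to approach its infinite-width value as $N^{-1/2}$. The argument is that the output has centered fluctuations of size $N^{-1/4}$, while its mean moves by only $N^{-1/2}$. We prove that the second premise is false for ReLU networks. For fully-connected networks of any fixed depth, trained to convergence by gradient flow on the square-hinge loss, we compute the output up to $o(N^{-1/4})$. It contains a deterministic term of order $N^{-1/4}$, produced by neurons that cross the kink of the ReLU or stick to it. The resulting shift of the mean predictor is nonzero for every set of non-collinear training inputs. Under regularity conditions we derive the leading correction to the test error. It is proportional to $N^{-1/4}$, is unchanged by ensemble averaging, and can have either sign at every depth. The $N^{-1/2}$ law is recovered when the limiting decision boundary is Bayes-optimal.

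## Introduction

As its width $h$ grows, a deep neural network (DNN) trained by gradient flow converges to a kernel method built on the Neural Tangent Kernel (NTK) [2]. Geiger et al. [1] asked how fast the test error $\epsilon_N$ follows. With $N\sim h^2$ parameters, they argued that the output $f_N$ fluctuates around its mean $\bar f_N$ by $N^{-1/4}$, and that $\bar f_N$ is within $O(N^{-1/2})$ of the limit $f_\infty$. They concluded that $\epsilon_N-\epsilon_\infty\sim N^{-1/2}$.

The estimate on $\bar f_N$ rests on a cancellation of odd terms in a Taylor expansion, which the ReLU does not permit. Training moves each preactivation by about $h^{-1/2}$, so about $\sqrt h$ neurons per layer reach the kink on a given training point. Each changes the output by about $1/h$. These contributions do not cancel, because the force exerted by that point switches off at the kink. The kink therefore attracts some neurons and repels others.

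First, we show that neurons near the kink decouple, at any depth, and that each follows a scalar discontinuous equation. This gives the output to order $N^{-1/4}$, uniformly in time (Theorem 1).

Second, we show that the resulting deterministic term jumps at every training point, with the sign of the label. Consequently $\bar f_N-f_\infty$ is exactly of order $N^{-1/4}$ (Theorem 2).

Finally, we obtain a central limit theorem with nonzero mean and the leading correction to the test error, for single networks and for ensembles (Theorem 3).

### Related works

The $1/h$ law of [1] became the "variance-limited" width scaling of [3]. Corrections of order $1/h$ to the dynamics are derived in [4], assuming analyticity in time, and in [5, 6] for smooth activations. Roberts, Yaida and Hanin [6] point out that their method fails for the ReLU and leave that case open. Gaussian approximations of trained shallow networks are quantified in [7], and [8] gives a central limit theorem for tensor programs that covers activations such as tanh.

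For the ReLU, counting gate flips gives upper bounds on the deviation from the kernel limit [9–12], and [13] computes moments of the NTK and its first update. A ReLU-specific regime of kernel evolution was observed numerically in [14]. The attraction of kinks to training points is known in shallow networks [15, 16]. To our knowledge, the leading finite-width correction of a trained ReLU network had not been identified.

We borrow the control of sparse gate changes from [10], Gaussian conditioning as used in [17], and the expansion along the decision boundary from [1].

## 1. Setting

### 1.1 DNN model and training

The network has $L\ge1$ hidden layers of width $h$ and inputs in $\mathbb R^d$, $d\ge2$:

$$a^0=x,\qquad z^\ell=W^\ell a^{\ell-1},\qquad a^\ell=\gamma\rho(z^\ell),\qquad F(x;\theta)=z^{L+1}\in\mathbb R .$$

Here $\rho(z)=\max(z,0)$ and $\gamma=\sqrt{2/h}$. All weights are trained and start as independent standard Gaussians. For $L\ge2$ we have $h^{-1/2}\sim(L-1)^{1/4}N^{-1/4}$. We use the centered model

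$$f_{N,t}=F(\cdot\,;\theta_t)-F(\cdot\,;\theta_0),$$

also considered in [1, 14, 18]. It removes the residual variance at infinite width that [1] neglects.

The training inputs $x_1,\dots,x_P$ are fixed, nonzero and pairwise non-collinear, with labels $y_i=\pm1$. Let $\Omega$ be the complement of the lines $\mathbb Rx_i$. The cost and the residuals are

$$\mathcal C=\tfrac12\sum_i(1-y_if(x_i))_+^2,\qquad \mathsf r_i(f)=y_i(1-y_if(x_i))_+ .$$

Write $\hat r(t)=\mathsf r(f_{N,t})$ and $\hat\beta(t)=\int_0^t\hat r$.

Let $H(z)$ be $\{0\}$, $[0,1]$ or $\{1\}$ according as $z<0$, $z=0$ or $z>0$. Let $\partial F$ be the convex hull of the backpropagated gradients obtained by giving each vanishing preactivation the gate 0 or 1. A *gradient flow* is an absolutely continuous solution of

$$\dot\theta\in\sum_i\hat r_i\,\partial F(x_i;\theta).$$

Solutions exist [19] and include the Clarke subgradient flows. They need not be unique. Our results hold for all of them, with any measurable choice when expectations are taken.

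At almost every time a vanishing preactivation has zero velocity, so the chain rule holds with every element of $\partial F$ (see also [20]). In particular $\dot{\mathcal C}=-\|\dot\theta\|^2$.

We set $f_N=f_{N,t^*}$ and $\bar f_N=\mathbb Ef_N$, where $t^*$ lies between $\log^2h$ and a fixed power of $h$. By Theorem 1 this amounts to training to convergence. The cap on $t^*$ only controls rare initializations: since $\|\theta_{t^*}-\theta_0\|^2\le Pt^*/2$, the output is always polynomially bounded in $h$ and $\|\theta_0\|$.

### 1.2 Infinite-width limit

Add a test input $x_0\in\Omega$, so that input indices run over $0,\dots,P$. Start from $\Sigma^1_{ik}=\Theta^1_{ik}=x_i\cdot x_k$. With $z^\ell\sim\mathcal N(0,\Sigma^\ell)$ and $s_i^\ell=\mathbf 1\{z_i^\ell>0\}$, define

$$\Sigma^{\ell+1}_{ik}=2\mathbb E\rho(z^\ell_i)\rho(z^\ell_k),\qquad \dot\Sigma^\ell_{ik}=2\mathbb Es^\ell_is^\ell_k,$$

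$$\Theta^{\ell+1}_{ik}=\Sigma^{\ell+1}_{ik}+\dot\Sigma^\ell_{ik}\Theta^\ell_{ik},\qquad \Pi^\ell_{ik}=2\prod_{\ell<\ell'\le L}\dot\Sigma^{\ell'}_{ik}.$$

Then $\Sigma^\ell_{ii}=|x_i|^2$, $\Theta^\ell_{ii}=\ell|x_i|^2$ and $\Pi^\ell_{ii}=2$. The limiting NTK is $\Theta=\Theta^{L+1}$, and $\hat\Theta$ denotes the NTK of the finite network at initialization.

The functions $w\mapsto\rho(w\cdot x_i)$ have kinks on distinct hyperplanes, so they are linearly independent. Hence $\Sigma^2$, the later $\Sigma^\ell$, and $\Theta$ are positive definite. Let $2\lambda$ be the least eigenvalue of $\Theta$ on the training set.

The limiting dynamics is

$$f_{\infty,t}=\sum_{i=1}^P\beta_i(t)\Theta(\cdot,x_i),\qquad \dot\beta=r:=\mathsf r(f_{\infty,t}),\qquad\beta(0)=0 .$$

Its residuals satisfy $|r(t)|\le\sqrt Pe^{-\lambda t}$, and we write $f_\infty$ for its limit. Put

$$m_i(t)=1-y_if_{\infty,t}(x_i),\qquad \mathcal S=\{i:m_i(\infty)=0\}.$$

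The set $\mathcal S$ of points that end on the margin is nonempty. Otherwise a Lipschitz equation would reach an equilibrium in finite time.

### 1.3 Conventions

An event is *overwhelming* if its complement has probability smaller than every power of $1/h$. We write $A\prec B$, or $A=O_\prec(B)$, if $|A|\le h^\varepsilon B$ is overwhelming for every $\varepsilon>0$. Such bounds hold simultaneously for all times and flows, and their constants are uniform for $x_0$ in compact subsets of $\Omega$. Norms are Euclidean or operator norms unless marked.

## 2. Neurons near the kink

Fix a layer $\ell\le L$ and a training point $x_i$. Consider a neuron whose initial preactivation on $x_i$ is $u/\sqrt h$. We attach to it three independent *marks*:

- gates $(s_k)_{k\ne i}$, distributed as $(s^\ell_k)_{k\ne i}$ given $z_i^\ell=0$;
- a backward signal $g\sim\mathcal N(0,\Pi^\ell)$;
- a forward signal $\xi\sim\mathcal N(0,\Gamma^{\ell,i})$, where

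$$\Gamma^{\ell,i}_{kk'}=2\sum_{\ell'<\ell}\Pi^{\ell'}_{kk'}\Theta^{\ell'}_{ik}\Theta^{\ell'}_{ik'}\,\mathbb E\big[s^{\ell'}_is^{\ell'}_ks^{\ell'}_{k'}\big].$$

Put $s_i=\mathbf 1\{u>0\}$ and $U_k=\Theta^\ell_{ik}s_kg_k+\xi_k$. With frozen gates, the rescaled preactivation would be

$$\zeta_t^0=u+\sum_{k=1}^P\beta_k(t)U_k .$$

Letting the gate on $x_i$ respond gives the *kink equation*

$$\zeta_t=\zeta^0_t+\Theta^\ell_{ii}D_t,\qquad \dot D_t=r_i(t)\,g_i\,(\sigma_t-s_i),\qquad\sigma_t\in H(\zeta_t),\qquad D_0=0. \tag{1}$$

The kink attracts when $y_ig_i<0$ and repels when $y_ig_i>0$. For each $t$, the value $\zeta_t$ is unique except for countably many $u$ (Appendix B).

With $p_i=(\sqrt{2\pi}\,|x_i|)^{-1}$, define for $k=0,\dots,P$

$$\kappa_t(x_k)=\sum_{\ell=1}^L\sum_{i=1}^Pp_i\,\mathbb E\int_{\mathbb R}\Big[D_tU_k+\mathbf 1_{k=i}\,g_i\big(\rho(\zeta_t)-s_i\zeta_t\big)\Big]du. \tag{2}$$

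The integrand vanishes for $|u|>C(|g|+|\xi|)$, and its time derivative is at most $C(|g|+|\xi|)^2|r(t)|$. Thus $\kappa_0=0$, $|\dot\kappa_t|\le C|r(t)|$, and $\kappa_\infty$ exists.

**Theorem 1.** *With overwhelming probability, $|\hat r(t)|\le\sqrt Pe^{-\lambda t}$ for all $t$. If $x$ is a training input or $x\in\Omega$, then uniformly in $t\in[0,\infty]$,*

$$f_{N,t}(x)=\sum_{i=1}^P\hat\beta_i(t)\hat\Theta(x,x_i)+h^{-1/2}\kappa_t(x)+O_\prec(h^{-13/24}). \tag{3}$$

The proof is in Appendix C. The first term is the linearized network, driven by the true residuals. The second is the effect of the kink.

Set $\Xi=\sqrt h(\hat\Theta-\Theta)$ and $\hat\alpha=\sqrt h(\hat\beta(t^*)-\beta(\infty))$. Appendix A shows that $\Xi$ has bounded moments and a centered Gaussian limit. Appendix D deduces from (3) that $|\hat\alpha|\le C(1+|\Xi|)$ with overwhelming probability, and that

$$\sqrt h\,(f_N-f_\infty)(x)=\kappa_\infty(x)+\sum_{i=1}^P\big[\hat\alpha_i\Theta(x,x_i)+\beta_i(\infty)\Xi(x,x_i)\big]+O_\prec(h^{-1/24}). \tag{4}$$

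## 3. Shift of the mean predictor

Could the shift $\hat\alpha$ of the coefficients cancel $\kappa_\infty$? It cannot, because $\Theta$ is continuous and $\kappa_\infty$ is not.

**Theorem 2.**

*(a) The function $\kappa_t$ is continuous on $\Omega$. For every training point $x_i$, unit vector $e\perp x_i$ and $t\in(0,\infty]$, the limit*

$$J_i=\lim_{\varepsilon\downarrow0}\tfrac12\big[\kappa_t(x_i+\varepsilon e)+\kappa_t(x_i-\varepsilon e)\big]-\kappa_t(x_i)$$

*exists and satisfies*

$$y_iJ_i\ \ge\ \frac{\beta_i(t)^2|x_i|^3}{2\sqrt2\,\pi}\sum_{\ell=1}^L\ell^2\ >0. \tag{5}$$

*(b) On compact subsets of $\Omega$, $\mathbb E(f_N-f_\infty)^2=O(1/h)$. For each $i\in\mathcal S$, every neighborhood of $x_i$ contains a ball on which*

$$y_i(\bar f_N-f_\infty)\ge c\,h^{-1/2}$$

*for some $c>0$ and all large $h$.*

In particular, the estimate $\bar f_N-f_\infty=O(N^{-1/2})$ of [1] fails for every training set when $L\ge2$.

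*Proof of (a).* Realize the marks jointly for the training inputs and for $x_\pm=x_i\pm\varepsilon e$. The variable $\int D_t\,du$ involves only the training marks and has a bounded second moment. Continuity of $\Pi$ and $\Gamma$ gives $g_\pm\to g_i$ and $\xi_\pm\to\xi_i$ in $L^2$.

In the equations attached to $x_{i'}$ with $i'\ne i$, we also have $\mathbb P(s_\pm\ne s_i)\to0$. By Cauchy–Schwarz these terms contribute no jump. The same argument gives continuity on $\Omega$.

In the equations attached to $x_i$, the gates are conditioned on $z_i^\ell=0$. The correlation of $z^\ell$ at two inputs at angle $\varphi$ is $c_\ell(\varphi)=1-\varphi^2/2+O(\varphi^3)$. This follows by induction, since one layer maps $\cos\phi$ to

$$\frac{\sin\phi+(\pi-\phi)\cos\phi}{\pi}=\cos\phi+O(\phi^3).$$

The conditional correlation of $z_+^\ell$ and $z_-^\ell$ is therefore

$$\frac{c_\ell(2\varphi)-c_\ell(\varphi)^2}{1-c_\ell(\varphi)^2}\longrightarrow-1 .$$

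So $s_++s_-\to1$ in probability, and $\frac12(U_++U_-)\to\frac12\Theta^\ell_{ii}g_i+\xi_i$ in $L^2$. Substituting $\Theta^\ell_{ii}D_t=\zeta_t-\zeta_t^0$ in (2) gives

$$J_i=-\frac{p_i}2\sum_\ell\mathbb E[g_iI],\qquad I=\int\big(|\zeta_t|-\operatorname{sgn}(u)\,\zeta^0_t\big)du .$$

All errors in this limit are uniform over residual paths of constant sign with $|\beta(t)|$ bounded.

Write $\zeta^0_t=u+B+A\operatorname{sgn}u$, where $A=\frac12\Theta^\ell_{ii}\beta_i(t)g_i$ and $B$ is linear in $(g,\xi)$ and independent of $u$. Since $r_i$ has constant sign and $|2\sigma-1|\le1$, equation (1) gives $|\zeta_t-u-B|\le|A|$. We also have

$$\int\big(|u+B|-\operatorname{sgn}(u)(u+B)\big)du=B^2 .$$

- If $A\ge0$, the bound $|\zeta_t|\le|u+B|+A$ gives $I\le B^2$.
- If $A<0$, the bound $|\zeta_t|\ge(|u+B|-|A|)_+$ gives $I\ge B^2+\int(|A|-|u+B|)_+du=B^2+A^2$.

The sign of $A$ is that of $y_ig_i$, and $\mathbb E[g_iB^2]=0$ by symmetry. Hence

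$$-y_i\mathbb E[g_iI]\ge\mathbb E\big[|g_i|A^2;\,A<0\big]=\tfrac18(\Theta^\ell_{ii})^2\beta_i(t)^2\,\mathbb E|g_i|^3 .$$

With $\mathbb E|g_i|^3=8/\sqrt\pi$, this is (5).

*Proof of (b).* The upper bound follows from (4), since polynomially bounded quantities contribute nothing outside an overwhelming event. Now subtract (4) at $x_i$ from (4) at $x$ and take expectations. As $\mathbb E\Xi\to0$ and $\mathbb E\hat\alpha$ is bounded,

$$\sqrt h(\bar f_N-f_\infty)(x)=\sqrt h(\bar f_N-f_\infty)(x_i)+\kappa_\infty(x)-\kappa_\infty(x_i)+O\big(\max_k|\Theta(x,x_k)-\Theta(x_i,x_k)|\big)+o(1).$$

We have $y_if_\infty(x_i)=1$, and $y_if_N(x_i)\ge1-\sqrt Pe^{-\lambda t^*}$ with overwhelming probability. So $y_i$ times the first term is at least $-o(1)$. By (a), there are balls arbitrarily close to $x_i$ on which $y_i(\kappa_\infty(x)-\kappa_\infty(x_i))\ge y_iJ_i/2$. If the ball is close enough, the $O(\cdot)$ term is below $y_iJ_i/4$. ∎

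## 4. Asymptotic generalization as $N\to\infty$

### 4.1 Limit law and test error

Exact constants require a non-degenerate limiting dynamics. Call the training set *regular* if, for each $i$:

- $m_i(t)\ne0$ for almost every $t$; and
- either $m_i(\infty)<0$, or $m_i(t)>0$ for all large $t$.

This is a condition on a $P$-dimensional piecewise linear equation. It holds, for example, when all $m_i$ stay positive. With $\chi_i=\mathbf 1\{m_i>0\}$, define

$$\dot\alpha^0_i=-\chi_i(t)\Big(\sum_{k=1}^P\Theta_{ik}\alpha^0_k+\kappa_t(x_i)\Big),\qquad\alpha^0(0)=0,$$

$$b(x)=\kappa_\infty(x)+\sum_{i=1}^P\alpha_i^0(\infty)\Theta(x,x_i).$$

Let $p_\pm$ be the joint densities of test inputs with label $\pm1$, and put $\omega=p_+-p_-$. Assume that $\omega$ is continuous with compact support $\mathcal D$. Assume also that the decision boundary $\mathcal B=\{f_\infty=0\}\cap\mathcal D$ lies in $\Omega$, and that $\nabla f_\infty\ne0$ on it. Let $\epsilon_N^n$ be the expected test error of the average of $n$ independently trained networks.

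**Theorem 3.** *Let the training set be regular.*

*(a) For $x\in\Omega$, $\sqrt h(f_N-f_\infty)(x)$ converges in law and in all moments to $\mathcal N(b(x),\sigma^2(x))$, with $\sigma^2$ continuous.*

*(b) For every fixed $n\ge1$,*

$$\epsilon^n_N=\epsilon_\infty+E_1h^{-1/2}+o(h^{-1/2}),\qquad E_1=-\int_{\mathcal B}\frac{\omega\,b}{|\nabla f_\infty|}\,dx^{d-1}. \tag{6}$$

*(c) If $\omega$ is $C^1$ and vanishes on $\mathcal B$, as it does on a Bayes-optimal boundary, then*

$$\epsilon^n_N=\epsilon_\infty+\frac1{2h}\int_{\mathcal B}\frac{\nabla\omega\cdot\nabla f_\infty}{|\nabla f_\infty|^3}\Big(b^2+\frac{\sigma^2}n\Big)dx^{d-1}+o(1/h). \tag{7}$$

*(d) For every $L\ge1$ and $d\ge3$, there is a regular two-point training set for which $E_1$ takes either sign, depending on the test distribution.*

Parts (a)–(c) are proved in Appendices D and E, and (d) is proved below.

For $L\ge2$, (6) is an $N^{-1/4}$ law whose coefficient does not depend on $n$. It vanishes for all test distributions only if $b$ vanishes on the boundary. When $E_1<0$, large finite networks beat their kernel limit. Equation (7) recovers the $N^{-1/2}$ and $1/n$ laws of [1], with an extra term $b^2$ that ensembling does not remove.

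### 4.2 Examples

**One point, one hidden layer.** Take $L=P=1$, $|x_1|=1$ and $y_1=1$, so that $\beta(\infty)=\frac12$. Only neurons with $u>0>g_1$ contribute, and $D_t=(\beta(t)|g_1|-u)_+$. Then (2) gives

$$\kappa_\infty(x)=-\frac{x\cdot x_1}{4\sqrt2\,\pi}\ \text{ on }\Omega,\qquad\kappa_\infty(x_1)=-\frac{2}{4\sqrt2\,\pi}.$$

Since $b(x_1)=0$ (Appendix D),

$$b(x)=\frac{\Theta(x,x_1)-x\cdot x_1}{4\sqrt2\,\pi},\qquad x\in\Omega .$$

**Proof of Theorem 3(d).** Take $x_1=e_1$, $y_1=1$ and $x_2=Re_2$, $y_2=-1$, with $R$ large. For unit vectors at angle $\varphi$, write $\Theta=\vartheta(\varphi)$. The recursion of Section 1.2 shows that $\vartheta>0$ and $\vartheta'<0$ on $(0,\pi/2]$.

The matrix $K_{ik}=y_iy_k\Theta_{ik}$ has negative off-diagonal entries. So $m(t)=e^{-Kt}(1,1)^\top$ stays positive, the training set is regular, and $\mathcal S=\{1,2\}$.

By homogeneity, replacing $(x_2,r_2)$ by $(e_2,Rr_2)$ changes neither $f_\infty$ nor $\kappa$ on $\Omega$. In (1)–(2) this is a rescaling of $u$. Thus

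$$f_\infty=\beta_1'\Theta(\cdot,e_1)+\beta_2'\Theta(\cdot,e_2),\qquad f_\infty(e_1)=1,\quad f_\infty(e_2)=-1/R .$$

As $R\to\infty$, $\beta_1'$ has a positive limit and $\beta_2'$ a negative one. At $x_\pm=e_2\pm\varepsilon e_3$,

$$f_\infty(x_\pm)=|x_\pm|\big(\beta_1'\vartheta(\pi/2)+\beta_2'\vartheta(\arctan\varepsilon)\big).$$

For large $R$ this has a simple zero $\varepsilon_R>0$, and $\varepsilon_R\to0$.

The function $b-\kappa_\infty$ is a combination of $\Theta(\cdot,e_1)$ and $\Theta(\cdot,e_2)$. Its coefficients are bounded in $R$, because $b(e_1)=b(e_2)=0$ and $\kappa_\infty$ is bounded there. The limit in Theorem 2(a) is uniform in $R$, so at $\varepsilon=\varepsilon_R$,

$$\tfrac12\big(b(x_+)+b(x_-)\big)=J_2+o(1)\le-c<0 .$$

Hence $b<0$ near one of these two regular points of the boundary. Take $\omega$ of constant sign and supported in a small ball around that point. Then $E_1$ is nonzero and has the sign of $\omega$. ∎

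## Conclusion

In ReLU networks, the fluctuations identified in [1] are accompanied by a systematic shift of the same order $N^{-1/4}$. Fluctuations enter the test error at second order, whereas the shift enters at first order. It therefore dominates whenever the integral in (6) is nonzero, and averaging networks does not remove it.

The results concern fixed data and depth, the centered bias-free model, and gradient flow. Theorems 1 and 2 need no regularity condition. Theorem 3 does, and we have not proved that this condition is generic. We do not address the jamming transition. Nor do we estimate the width beyond which the new term would dominate in experiments such as those of [1], which use ADAM and large datasets.

## Appendix A. The network at initialization

### A.1 Forward pass

From now on $z^\ell_i$ and $a^\ell_i$ are the vectors of the finite network on input $x_i$. The index $j$ labels neurons, and $S^\ell_i$ is the diagonal matrix of gates $s_{ji}$. Let $\mathcal F$ be generated by all $z_i^\ell$ with $\ell\le L$.

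Given the earlier layers, the neurons of layer $\ell$ are i.i.d. $\mathcal N(0,\hat\Sigma^\ell)$, where $\hat\Sigma^\ell_{ik}=a^{\ell-1}_i\cdot a^{\ell-1}_k$. Bernstein's inequality and induction give the following facts.

- We have $\|z^\ell_i\|_\infty\prec1$.
- The matrix $\hat\Sigma^\ell$ and the empirical means of $s_{ji}s_{jk}s_{jk'}$ are within $O_\prec(h^{-1/2})$ of their limits.
- For $\tau\ge1/h$, $O_\prec(h\tau)$ neurons have $|z_{ji}|\le\tau$, and $O_\prec(1+h\tau^2)$ neurons have this property for two different inputs.

### A.2 Products of weight matrices

For $1\le\ell<L$, let $Q^\ell$ project onto the span of the $a^\ell_i$. Gaussian conditioning gives

$$W^{\ell+1}=W^{\ell+1}Q^\ell+\tilde W^{\ell+1}(I-Q^\ell),$$

where the $\tilde W$ are standard Gaussian matrices, independent of each other and of $\mathcal F$. Put $\tilde W^{L+1}=W^{L+1}$.

A *word* $\mathcal W$ is a fixed product of gate matrices, matrices $\gamma W^\ell$ with $\ell\ge2$, and their transposes, mapping one layer to another. The output counts as layer $L+1$. Let $\tilde{\mathcal W}$ be the same word in the $\tilde W$, and $\bar{\mathcal W}=\mathbb E[\tilde{\mathcal W}\mid\mathcal F]$.

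**Lemma 1.**

*(a) We have $\|\mathcal W\|\le C$ with overwhelming probability. The matrix $\bar{\mathcal W}$ is diagonal if $\mathcal W$ maps a layer to itself, and zero otherwise.*

*(b) All entries of $\mathcal W-\tilde{\mathcal W}$ are $O_\prec(1/h)$, and $\|\mathcal Wa_i^\ell\|_\infty\prec h^{-1/2}$.*

*(c) Simultaneously for all $M$, every submatrix of $\mathcal W-\bar{\mathcal W}$ or $\tilde{\mathcal W}-\bar{\mathcal W}$ with at most $M$ rows and columns has norm $O_\prec(\sqrt{M/h})$.*

*Proof.* The convex event that all $\|\gamma\tilde W^\ell\|\le C$ has probability at least $1-e^{-ch}$, and likewise for $W$. Flipping signs of neurons preserves the law of the $\tilde W$ and commutes with the gates. This proves (a).

On that event, for unit vectors $v,v'$, the form $v^\top\tilde{\mathcal W}v'$ is $Ch^{-1/2}$-Lipschitz in the Gaussian entries. Apply Gaussian concentration to a Lipschitz extension, whose mean differs from $v^\top\bar{\mathcal W}v'$ by an exponentially small amount. For $\tau\ge Ch^{-1/2}$, a deviation larger than $\tau$ on this event has probability at most $2e^{-ch\tau^2}$.

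A union bound over nets of $M$-sparse unit vectors, of size $e^{CM\log h}$, proves (c) for $\tilde{\mathcal W}$. Together with (a), the same tail bound gives $\|\tilde{\mathcal W}p\|_\infty\prec h^{-1/2}$ for every $\mathcal F$-measurable $p$ with $\|p\|_\infty\prec h^{-1/2}$.

Let $q$ run over a Gram–Schmidt basis of the $a^\ell_i$. Their Gram matrix is bounded below, so $q$ and $\gamma W^{\ell+1}q$ are bounded combinations of the $a^\ell_i$ and the $\gamma z^{\ell+1}_i$, respectively. Both are therefore vectors $p$ of the kind just described. Insert

$$\gamma W=\gamma\tilde W+\sum_q(\gamma Wq-\gamma\tilde Wq)q^\top$$

in the word. Then $\mathcal W-\tilde{\mathcal W}$ is a finite sum of matrices $(\tilde{\mathcal W}_1p_1)(\tilde{\mathcal W}_2p_2)^\top$ with bounded coefficients. This gives (b), and then (c) for $\mathcal W$, since $M/h\le\sqrt{M/h}$. ∎

Let $J_i^{\ell\ell'}=\partial z_i^\ell/\partial z_i^{\ell'}$. Backpropagation reads

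$$\delta^{L+1}=1,\qquad G^\ell=\gamma(W^{\ell+1})^\top\delta^{\ell+1},\qquad\delta^\ell=S^\ell G^\ell .$$

With $\nabla$ the derivative in $\theta$, define

$$\mathcal K^{\ell\ell'}_{ik}=\nabla z_i^\ell(\nabla z_k^{\ell'})^\top=\sum_{\ell''\le\min(\ell,\ell')}\hat\Sigma^{\ell''}_{ik}J_i^{\ell\ell''}(J_k^{\ell'\ell''})^\top,$$

$$\hat g^\ell_k=\sqrt h\,G^\ell_k,\qquad \hat U^\ell_{ik}=\sqrt h\,\mathcal K^{\ell,L+1}_{ik}=\mathcal K^{\ell\ell}_{ik}S^\ell_k\hat g^\ell_k .$$

Lemma 1 applies to these combinations of words. Also,

$$\tilde{\mathcal K}^{\ell+1,\ell+1}_{ik}=\hat\Sigma^{\ell+1}_{ik}I+\gamma^2\tilde W^{\ell+1}S^\ell_i\tilde{\mathcal K}^{\ell\ell}_{ik}S^\ell_k(\tilde W^{\ell+1})^\top,$$

and taking conditional means reproduces the recursion for $\Theta^\ell$. Hence

$$\begin{gathered}\|\hat g\|_\infty,\ \|\hat U\|_\infty\prec1,\qquad a^\ell_{k'}\cdot S_i^\ell\mathcal K^{\ell,L+1}_{ik}\prec h^{-1/2},\\ \bar{\mathcal K}^{\ell\ell'}_{ik}=\mathbf 1_{\ell=\ell'}\big(\Theta^\ell_{ik}+O_\prec(h^{-1/2})\big)I .\end{gathered}\tag{8}$$

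In particular $\Xi\prec1$.

### A.3 Independence of the marks

**Lemma 2.** *Fix $\ell$, $i$ and an $\mathcal F$-measurable set $\mathcal I$ of $O_\prec(h^{9/16})$ neurons of layer $\ell$. On an enlarged probability space there are i.i.d. pairs $(g_j,\xi_j)_{j\le h}$, independent of $\mathcal F$ and distributed as in Section 2, such that*

$$\sum_{j\in\mathcal I}\sum_k\Big(|(\hat g^\ell_k)_j-g_{jk}|^2+|(\hat U^\ell_{ik})_j-\Theta^\ell_{ik}s_{jk}g_{jk}-\xi_{jk}|^2\Big)\prec h^{11/32}.$$

*Proof.* By Lemma 1(b), passing to tilded words costs $O_\prec(h^{-1/2})$ per coordinate. Put $Y_k=\tilde{\mathcal K}^{\ell\ell}_{ik}-\Theta^\ell_{ik}I$ and $\tilde\xi_k=Y_kS_k\tilde g_k$.

Condition on $\mathcal F$ and on all $\tilde W$ except $\tilde W^{\ell+1}$. Then $(\tilde g,\tilde\xi)$ is centered Gaussian, with covariance blocks

$$\tilde\Pi_{kk'}I,\qquad\tilde\Pi_{kk'}Y_kS_k,\qquad\tilde\Pi_{kk'}Y_kS_kS_{k'}Y_{k'}^\top .$$

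Here $\tilde\Pi_{kk'}=2\tilde\delta^{\ell+1}_k\cdot\tilde\delta^{\ell+1}_{k'}=\Pi^\ell_{kk'}+O_\prec(h^{-1/2})$, by Lemma 1.

We claim that $\mathbb E[Y_kS_kS_{k'}Y_{k'}^\top\mid\mathcal F]=\Lambda^\ell I+O_\prec(h^{-1/2})$, where $\Lambda^1=0$ and

$$\Lambda^{\ell+1}=\dot\Sigma^{\ell+1}_{kk'}\big(2\Theta^\ell_{ik}\Theta^\ell_{ik'}\mathbb E[s_i^\ell s_k^\ell s_{k'}^\ell]+\Lambda^\ell\big).$$

In layer 1, $Y_k=0$. In layer $\ell+1$ the conditional mean is diagonal. Its $(j,j)$ entry is the mean of $\sum_{j'}(Y_k)_{jj'}(Y_{k'})_{jj'}s_{j'k}s_{j'k'}$. The term $j'=j$ contributes $O_\prec(1/h)$. Each other term contributes

$$\gamma^4s_{j'k}s_{j'k'}\,\mathbb E\big[\operatorname{tr}\big(S^\ell_i\tilde{\mathcal K}^{\ell\ell}_{ik}S^\ell_kS^\ell_{k'}(\tilde{\mathcal K}^{\ell\ell}_{ik'})^\top\big)\,\big|\,\mathcal F\big].$$

Substituting $\tilde{\mathcal K}=\Theta I+Y$, the mean trace equals

$$h\big(\Theta^\ell_{ik}\Theta^\ell_{ik'}\mathbb E[s_i^\ell s_k^\ell s_{k'}^\ell]+\tfrac12\Lambda^\ell\big)+O_\prec(h^{1/2}).$$

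Summing over $j'$ proves the claim. Solving the recursion gives $\Pi^\ell_{kk'}\Lambda^\ell=\Gamma^{\ell,i}_{kk'}$.

By Lemma 1(c), the covariance $V$ of $(\tilde g,\tilde\xi)$ on $\mathcal I$ is within $O_\prec(h^{-7/32})$ of $V_0=I\otimes\operatorname{diag}(\Pi^\ell,\Gamma^{\ell,i})$. Write this vector as $V^{1/2}\mathsf y$, with $\mathsf y$ standard Gaussian and independent of the conditioning. Take $V_0^{1/2}\mathsf y$ as the marks on $\mathcal I$, and independent marks elsewhere. Since $\|V^{1/2}-V_0^{1/2}\|^2\le\|V-V_0\|$, the squared error is $O_\prec(h^{9/16-7/32})$. ∎

### A.4 Central limit theorem of the NTK

**Lemma 3.** *The matrix $\Xi$ has bounded moments and a centered Gaussian limit, whose covariance is continuous in $x_0\in\Omega$. The convergence also holds along convergent sequences $x_0(h)$ with limit in $\Omega$.*

*Proof.* By Lemma 1(b),

$$\hat\Theta_{ik}=\sum_{\ell=1}^{L+1}\hat\Sigma^\ell_{ik}\,\tilde\delta^\ell_i\cdot\tilde\delta^\ell_k+O_\prec(1/h).$$

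Reveal the forward layers in order, and then $\tilde W^{L+1},\dots,\tilde W^2$.

At forward step $\ell$, both $\hat\Sigma^{\ell+1}$ and $\frac2h\sum_js_{ji}s_{jk}$ are means of conditionally i.i.d. terms. Their conditional expectations are smooth functions of $\hat\Sigma^\ell$ near $\Sigma^\ell$, by non-collinearity. At a backward step,

$$\tilde\delta^\ell_i\cdot\tilde\delta^\ell_k=\frac1h\sum_js_{ji}s_{jk}\tilde g_{ji}\tilde g_{jk}$$

is a mean of conditionally independent terms. Its conditional expectation is $(\tilde\delta^{\ell+1}_i\cdot\tilde\delta^{\ell+1}_k)\frac2h\sum_js_{ji}s_{jk}$.

Multiply these $2L$ deviations from the conditional expectations by $\sqrt h$. They have bounded moments, by Rosenthal's inequality. Their conditional covariances converge in probability to deterministic limits, continuous in $x_0$. Lyapunov's theorem and successive conditioning show that they converge jointly to independent centered Gaussians.

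By Taylor expansion, $\Xi$ is a deterministic linear function of these deviations, with coefficients continuous in $x_0$, plus $O_\prec(h^{-1/2})$. Outside the overwhelming event, $\Xi$ is polynomially bounded in $h$ and $\|\theta_0\|$. ∎

## Appendix B. Stability of the kink equation

Equation (1) has the form $\dot\zeta\in V(t)+c(t)H(\zeta)$. Here $V$ and $c$ are integrable and independent of $u$, and $c=\Theta^\ell_{ii}r_ig_i$ has constant sign.

**Lemma 4.** *Let $Z_t=u+\int_0^t(V+c\sigma)+e_t$, with $\sigma_t\in H(Z_t)$ and $\sup|e|\le\eta$. Let $\zeta$ be an exact solution started at $u'$. If $u'>u+\eta$, then $Z\le\zeta+2\eta$. If $u'<u-\eta$, then $Z\ge\zeta-2\eta$.*

*Proof.* We treat the first case; the second is symmetric. The function $\phi=Z-e-\zeta$ starts below $-\eta$ and satisfies $\dot\phi=c(\sigma-\sigma')$, with $\sigma'\in H(\zeta)$.

If $c\ge0$, then $\phi<-\eta$ implies $Z<\zeta$, so $\dot\phi\le0$. Thus $\phi$ stays below $-\eta$.

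If $c\le0$, then $\phi>\eta$ implies $Z>\zeta$, so $\dot\phi\le0$. Thus $\phi\le\eta$. ∎

With $\eta=0$, solutions are ordered by their starting points. So $\zeta_t(u)$ is unique except at the countably many jumps of a monotone function. For definiteness we take the largest solution.

## Appendix C. Output function at finite width: proof of Theorem 1

Primes denote current values and $\Delta$ the change since initialization. Set $\hat r_0=r_0=0$. Call a neuron *flipped* on an input if $|\Delta z_j|\ge|z_j|$. An unflipped neuron must keep its initial gate.

### C.1 The gradient near initialization

Let $\|\Delta\theta\|\le R$, with $R$ fixed. The operator norm bounds give $\|\Delta z^\ell\|\le C$ and $\|\Delta a^\ell\|\le Ch^{-1/2}$. The number of flipped neurons is thus $O_\prec(h\tau+\tau^{-2})$, which is $O_\prec(h^{2/3})$ for $\tau=h^{-1/3}$. Let $M\ge1$ bound this number, and put $\nu=\sqrt{M/h}$.

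For any admissible gates $S'$, set

$$c^\ell=(S'^\ell-S^\ell)G'^\ell,\qquad q^\ell=\gamma S^\ell(\Delta W^{\ell+1})^\top\delta'^{\ell+1}.$$

Unrolling backpropagation gives the exact identities

$$\delta'^\ell=\delta^\ell+\sum_{\ell'=\ell}^L(J^{\ell'\ell})^\top(c^{\ell'}+q^{\ell'}),\qquad\nabla'F=\nabla F+\sum_\ell(\nabla z^\ell)^\top c^\ell+\mathcal R, \tag{9}$$

$$\mathcal R=\sum_\ell(\nabla z^\ell)^\top q^\ell+\big(\delta'^\ell(\Delta a^{\ell-1})^\top\big)_{\ell\le L+1},\qquad\|\mathcal R\|\le Ch^{-1/2}.$$

Up to $O(h^{-1/2})$, the difference $G'^\ell-G^\ell$ is a sum of words applied to the $M$-sparse vectors $c^{\ell'}$, $\ell'>\ell$. Lemma 1(c) bounds its restriction to the flipped set by $O_\prec(\nu\max\|c^{\ell'}\|+h^{-1/2})$. Also $\|(S'-S)G\|\prec\nu$ by (8). Starting from $\|c^{\ell'}\|\le C$ and using this bound twice, we get

$$\|c^\ell\|\prec\nu,\qquad\|c^\ell-(S'^\ell-S^\ell)G^\ell\|\prec\nu^2+h^{-1/2},\qquad\|\nabla'F-\nabla F\|\prec\nu. \tag{10}$$

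These bounds pass to convex combinations of gate choices. We write $\sigma_j(t)\in H(z'_j)$ for the averaged gate used by the flow.

Since $\nu\prec h^{-1/6}$, inside the ball we have $\lambda|\hat r|^2\le\|\dot\theta\|^2\le C|\hat r|^2$, with $C$ independent of $R$ for large $h$. Then $\dot{\mathcal C}=-\|\dot\theta\|^2$ gives $|\hat r|\le\sqrt Pe^{-\lambda t}$. For $R$ large enough, the flow never leaves the ball.

### C.2 The number of flips

Let $\psi^\ell=\rho(z'^\ell)-S^\ell z'^\ell$. Both $\psi^\ell$ and $\dot\psi^\ell=(S'^\ell-S^\ell)\dot z'^\ell$ are supported on the flipped set. Unrolling the forward pass gives

$$\Delta z^\ell=\nabla z^\ell\,\Delta\theta+\sum_{1\le\ell'<\ell}J^{\ell,\ell'+1}\big(\gamma W^{\ell'+1}\psi^{\ell'}+\Delta W^{\ell'+1}\Delta a^{\ell'}\big). \tag{11}$$

The time derivative of $\Delta W\Delta a$ is $O(h^{-1/2}|\hat r|)$.

Now let $M$ be one plus the largest number of flips over all times, layers and inputs. By (10), $\dot\theta=\sum_k\hat r_k\nabla F_k+O_\prec(\nu|\hat r|)$. Differentiate (11) and use $\|\hat U\|_\infty\prec1$. Induction on $\ell$ gives

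$$\Big\|\dot z'^\ell_i-h^{-1/2}\sum_k\hat r_k\hat U^\ell_{ik}\Big\|+\|\dot\psi^\ell_i\|\prec\nu|\hat r|. \tag{12}$$

Integrate in time and take $\tau=h^{-1/2+\varepsilon}$. A flipped neuron with $|z_j|>\tau$ must carry an error of at least $\tau/2$ in the integrated form of (12). There are $O_\prec(\nu^2/\tau^2)$ such neurons. Thus $M\prec h^{1/2+\varepsilon}+Mh^{-2\varepsilon}$, and so

$$M\prec h^{1/2},\qquad\nu\prec h^{-1/4}.$$

Define the *band* $\mathcal I^\ell_i=\{j:|z^\ell_{ji}|\le h^{-7/16}\}$. It has $O_\prec(h^{9/16})$ neurons. At any time, $O_\prec(h^{3/8})$ neurons outside it are flipped on $x_i$. Two bands of the same layer share $O_\prec(h^{1/8})$ neurons.

Each $\mathsf r_i$ is nonincreasing in $f(x_i)$. So two solutions of $\dot f=\Theta\mathsf r(f)+\phi$ on the training set, with the same initial value and forcings $\phi,\tilde\phi$, satisfy

$$\|f_t-\tilde f_t\|_{\Theta^{-1}}\le\int_0^t\|\phi-\tilde\phi\|_{\Theta^{-1}}. \tag{13}$$

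The network solves this equation with forcing $O_\prec(h^{-1/4}|\hat r|)$. Apply (13) up to time $\log^2h$, and use exponential decay afterwards. This gives

$$\int_0^\infty|\hat r-r|\prec h^{-1/4}. \tag{14}$$

### C.3 The smooth terms are negligible

By (10) and (12),

$$\Delta W^{\ell+1}=\sum_k\hat\beta_k\delta^{\ell+1}_k(a^\ell_k)^\top+O_\prec(h^{-1/4}),$$

$$\Delta a_i^\ell=\gamma\sum_k\hat\beta_kS_i^\ell\mathcal K^{\ell,L+1}_{ik}+O_\prec(h^{-3/4}).$$

The second estimate in (8) then yields

$$\|\Delta W^{\ell+1}S^\ell_i\mathcal K^{\ell,L+1}_{ik}\|\prec h^{-1/4},\qquad\Delta a_i^\ell\cdot a^\ell_k\prec h^{-3/4},\qquad\|\Delta W^{\ell+1}\Delta a_i^\ell\|\prec h^{-3/4}.$$

The first two bounds give $\mathcal R_i\cdot\nabla F_k\prec h^{-3/4}$. The third controls the last term of (11).

Take $\ell=L+1$ in (11), and insert (9) into $\Delta\theta=\int\dot\theta$. Replacing $c^\ell$ by $(\sigma-s)G^\ell$ makes an error of norm $O_\prec(h^{-1/2})$ on $O_\prec(h^{1/2})$ coordinates. It is paired with $\mathcal K^{\ell,L+1}$, whose entries are $O_\prec(h^{-1/2})$, and so contributes $O_\prec(h^{-3/4})$.

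For a neuron $j$ of layer $\ell$ and the input $x_i$, put

$$Z_j=\sqrt h\,z'^\ell_{ji},\qquad\hat D_j=\int_0^t\hat r_i\,(\hat g_i^\ell)_j(\sigma_{ji}-s_{ji}),$$

$$\hat\phi_j=\hat D_j(\hat U^\ell_{ik})_j+\mathbf 1_{k=i}(\hat g^\ell_i)_j\big(\rho(Z_j)-s_{ji}Z_j\big).$$

We obtain

$$f_{N,t}(x_k)=\sum_{i=1}^P\hat\beta_i\hat\Theta_{ki}+\frac1h\sum_{\ell=1}^L\sum_{i=0}^P\sum_{j\in\mathcal I^\ell_i}\hat\phi_j+O_\prec(h^{-9/16}). \tag{15}$$

Here the neurons outside the bands were dropped. They contribute $O_\prec(h^{3/8-1})$ to the $\hat D$ terms. They contribute $O_\prec(h^{3/16-1/2}\|\psi\|)=O_\prec(h^{-9/16})$ to the terms $G\cdot\psi$.

### C.4 Neurons in a band decouple

Fix $\ell,i$ and restrict all vectors to $\mathcal I=\mathcal I^\ell_i$. From (9)–(11),

$$\dot Z=\sum_k\hat r_k\Big(\hat U^\ell_{ik}+\sum_{\ell'}\mathcal K^{\ell\ell'}_{ik}(\sigma^{\ell'}_k-s^{\ell'}_k)\hat g^{\ell'}_k\Big)+\sqrt h\sum_{\ell'<\ell}J_i^{\ell,\ell'+1}\gamma W^{\ell'+1}\dot\psi_i^{\ell'}+O_\prec(|\hat r|).$$

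The vectors $(\sigma-s)\hat g$ have norm $O_\prec(h^{1/4})$, and the vectors $\sqrt h\,\dot\psi$ have norm $O_\prec(h^{1/4}|\hat r|)$. All have support of size $O_\prec(h^{1/2})$. By Lemma 1(c) and (8), we may replace $\mathcal K^{\ell\ell'}_{ik}$ by $\mathbf 1_{\ell=\ell'}\Theta^\ell_{ik}I$ and drop the $\dot\psi$ terms. The cost is $O_\prec(h^{1/4-7/32}|\hat r|)$.

For $k\ne i$, the vector $\sigma_k^\ell-s_k^\ell$ has $O_\prec(h^{3/8})$ nonzero entries in $\mathcal I$, by C.2. Therefore

$$\Big\|\dot Z-\sum_k\hat r_k\hat U^\ell_{ik}-\Theta^\ell_{ii}\hat r_i(\sigma_i-s_i)\hat g_i^\ell\Big\|_{\ell^2(\mathcal I)}\prec h^{3/16}|\hat r| .$$

Integrate, replace $\hat r$ by $r$ using (14), and introduce the marks of Lemma 2. Each $Z_j$ then solves the kink equation with its own marks, up to an additive error $e_j(t)$ as in Lemma 4.

Let $\eta_j$ be the sum of $\sup_t|e_j(t)|$, the errors in the marks of neuron $j$, and $h^{-1/4}$. Minkowski's inequality gives

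$$\sum_{j\in\mathcal I}\eta_j^2\prec h^{3/8}.$$

### C.5 Summing over a band

Let $u_j=Z_j(0)$. Let $\phi_j$ be the integrand of (2) at $u_j$, computed with the marks of neuron $j$. Since $\Theta^\ell_{ii}D=\zeta-\zeta^0$,

$$|\hat\phi_j-\phi_j|\prec\eta_j+|Z_j(t)-\zeta_t(u_j)|\prec1+\eta_j .$$

Set $\eta=h^{-1/24}$. The neurons with $\eta_j>\eta$ contribute $O_\prec(h^{3/8}\eta^{-2})=O_\prec(h^{11/24})$ in total.

Consider the remaining neurons. If $|u_j|>h^\varepsilon$, neither path reaches zero, and $\hat\phi_j=\phi_j=0$. If $|u_j|\le h^\varepsilon$, Lemma 4 gives

$$|\hat\phi_j-\phi_j|\prec\eta+\zeta_t(u_j+2\eta)-\zeta_t(u_j-2\eta). \tag{16}$$

The function $\zeta_t$ is monotone, and $\zeta_t(u)-u\prec1$. So the right side of (16) has integral $O_\prec(\eta h^\varepsilon)$ over $|u|\le h^\varepsilon$.

Given the earlier layers, the neurons together with their marks are i.i.d. For $|u|\le h^{1/16}$, the joint density of $u_j$ and the gates on the other inputs is

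$$h^{-1/2}\big(p_i\,\mathbb P\big((s_k)_{k\neq i}\mid z^\ell_i=0\big)+O_\prec(h^{-7/16})\big).$$

After truncating the Gaussian marks, the summands are $O_\prec(1)$ and are nonzero with probability $O_\prec(h^{-1/2})$. Bernstein's inequality puts both $\sum_j\phi_j$ and the sum of the bounds (16) within $O_\prec(h^{1/4})$ of their means.

All these summands are $O_\prec(1)$-Lipschitz in the bounded variable $\int_0^t|r|$. A net of mesh $1/h$ therefore makes the estimates uniform in $t$. Altogether,

$$\sum_{j\in\mathcal I}\hat\phi_j=\sqrt h\,p_i\,\mathbb E\int\phi\,du+O_\prec(h^{11/24}).$$

For $i=0$ we have $D=0$, and only $k=0$ can contribute. Then $\int\phi\,du=\frac12g_0(\sum_{k'\ge1}\beta_{k'}U_{k'})^2$, which is odd in $(g,\xi)$ and has mean zero. The terms $i\ge1$ give (2). Substituting in (15) proves (3). ∎

## Appendix D. Hinge loss: response of the coefficients

After time $T=\log^2h$, both flows move by less than any power of $1/h$, so we work on $[0,T]$. On the training set, let

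$$w=\Xi\beta(t)+\kappa_t,\qquad\Phi=\Theta\hat\beta+h^{-1/2}w .$$

Then $w(0)=0$ and $|\dot w|\le C(1+|\Xi|)e^{-\lambda t}$. By (3) and (14), $\Phi=f_{N,t}+O_\prec(h^{-13/24})$. Since $\mathsf r$ is Lipschitz,

$$\dot\Phi=\Theta\mathsf r(\Phi)+h^{-1/2}\dot w+O_\prec(h^{-13/24}). \tag{17}$$

Comparing with $f_{\infty,t}$ through (13) gives $|\hat\alpha|\le C(1+|\Xi|)$. Equation (4) now follows from (3).

Suppose the training set is regular. Solve $\dot\alpha=-\chi(\Theta\alpha+w)$ with $\alpha(0)=0$, and put $v=\Theta\alpha+w$. Then $\dot v=-\Theta\chi v+\dot w$, and the argument for (13) gives $|v|\le C(1+|\Xi|)$.

For large $t$ we have $\chi=\mathbf 1_{\mathcal S}$, so $\dot v_{\mathcal S}=-\Theta_{\mathcal{SS}}v_{\mathcal S}+\dot w_{\mathcal S}$. Hence

$$|v_{\mathcal S}|\le C(1+|\Xi|)e^{-\lambda t}.$$

In particular $\alpha(\infty)$ exists. Taking $\Xi=0$ shows that $b(x_i)=0$ for $i\in\mathcal S$.

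The function $f_{\infty,t}+h^{-1/2}v$ solves $\dot f=\Theta\mathsf r(f)+h^{-1/2}\dot w$ up to a defect bounded by

$$Ch^{-1/2}\sum_i|v_i|\,\mathbf 1\{|m_i|\le h^{-1/2}|v_i|\}.$$

On the overwhelming event $|\Xi|\le h^{1/4}$, each indicator is at most $\mathbf 1\{|m_i|\le Ch^{-1/4}\}$, which tends to zero almost everywhere. For $i\notin\mathcal S$ it vanishes after a fixed time. For $i\in\mathcal S$, $|v_i|$ decays exponentially. By dominated convergence, the integrated defect is $o(h^{-1/2})(1+|\Xi|)$, with a deterministic $o(\cdot)$.

Comparing with (17) through (13) gives

$$\hat\alpha=\alpha(\infty)+o(1)(1+|\Xi|).$$

Finally, $\alpha(\infty)$ is $\alpha^0(\infty)$ plus a fixed linear function of $\Xi$. So (4) and Lemma 3 prove Theorem 3(a), also along convergent sequences of test points. The moments are uniformly bounded on compact subsets of $\Omega$. ∎

## Appendix E. Test error

Let $f^n_N$ be the average of $n$ independent networks. Then

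$$\epsilon_N^n-\epsilon_\infty=\int\omega(x)\big[\mathbf 1\{f_\infty(x)>0\}-\mathbb P(f_N^n(x)>0)\big]dx .$$

**Away from the boundary.** We need a bound that also holds near the training lines. Theorem 3.1 of [11] states that, at fixed depth, for any two inputs of norm at most one and $h\ge C\varepsilon^{-4}\log(C/\delta)$, one has $|\hat\Theta-\Theta|\le C\varepsilon$ with probability at least $1-\delta$. Thus $\hat\Theta(x,x_k)-\Theta(x,x_k)\prec h^{-1/4}$, uniformly for $x\in\mathcal D$.

The assumptions on $\mathcal B$ exclude $0$ from $\mathcal D$. So Lemma 1 and (10) apply to the single input $x$, and give

$$\dot f_{N,t}(x)=\sum_k\hat r_k\hat\Theta(x,x_k)+O_\prec(h^{-1/6}|\hat r|).$$

With (14), we get $f_N(x)-f_\infty(x)\prec h^{-1/6}$. The region outside any fixed neighborhood of $\mathcal B$ therefore contributes less than any power of $1/h$.

**Near the boundary.** Choose a small neighborhood with closure in $\Omega$, where $f_\infty$ is smooth. Using a partition of unity, take as coordinates a point $x'$ of the zero set of $f_\infty$ and $v=\sqrt h\,f_\infty(x)$. The volume element is

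$$h^{-1/2}\big(|\nabla f_\infty(x')|^{-1}+o(1)\big)\,dx'\,dv .$$

The bracket equals $\mathbf 1\{v>0\}-\mathbb P(X_h(x)>-v)$, where $X_h=\sqrt h(f_N^n-f_\infty)$. By the moment bounds it is at most $C(1+|v|)^{-4}$ in absolute value. For almost every $v$, it converges to the same expression with $X\sim\mathcal N(b(x'),\sigma^2(x')/n)$.

Dominated convergence and the identity

$$\int\big(\mathbf 1\{v>0\}-\mathbf 1\{X>-v\}\big)dv=-X$$

give (6).

If $\omega$ is $C^1$ and vanishes on $\mathcal B$, then $|\sqrt h\,\omega|\le C|v|$ and $\sqrt h\,\omega\to v\,\nabla\omega\cdot\nabla f_\infty/|\nabla f_\infty|^2$. The identity

$$\int v\big(\mathbf 1\{v>0\}-\mathbf 1\{X>-v\}\big)dv=X^2/2$$

then gives (7). ∎
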